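# On the bifurcation and stability of rings in the $n$-body problem on surfaces of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study relative equilibria on a geodesic circle of a surface of revolution, for arbitrary masses and any attractive interaction depending on geodesic distance. Their first bifurcation is transcritical, rather than a pitchfork, whenever the Gaussian curvature and its derivative across the circle are non-zero. We determine the stability of both branches in the full phase space. For gravitational regular $n$-gons on $\mathbb S^2$ we confirm Stoica's pitchfork conjecture and treat all latitudes. For every even $n\ge4$ the polygon is unstable everywhere. For large odd $n$ it is spectrally stable in exactly one equatorial band, of half-width asymptotic to $\kappa_*\sqrt{\log n}/n^2$ with an explicit $\kappa_*\approx2.417$.

## 1 Introduction

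Stoica [St] studied $n$ mass points on a surface of revolution interacting through their geodesic distances. Her main bifurcation result concerns equal masses forming a regular polygon on a geodesic circle. It states that, for attractive potentials, this relative equilibrium (RE) typically undergoes a pitchfork bifurcation as the angular momentum varies. She conjectured that the gravitational problem on $\mathbb S^2$ has such a pitchfork for every odd $n$. Her stability analysis is confined to the invariant manifold of regular polygons.

Later work concerns the sphere. Yu and Zhu [YZ] found the angular velocity at which the equatorial polygon becomes stable in the full phase space. Three arbitrary masses on the Equator had been treated in [DSZ]. The polygons off the Equator were constructed in [DPS]. For $n=3$, Martínez and Simó [MS] found that their linear stability changes several times with latitude. General $n$ was considered by Hernández-Garduño, Pérez-Chavela and Zhu [HPZ]. We cite that paper from memory, and to our knowledge its conclusions are local in latitude. We claim no novelty for statements about unspecified neighbourhoods of the Equator or the poles.

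Our first result corrects and extends the bifurcation theorem of [St]. The reduced potential used there is built from arcs of the parallel through the bodies, but a parallel is a geodesic only at critical points of the profile $f$. That potential depends on the height only through $f$, which forces a pitchfork. With the true distance the outcome is different. Theorem 3.1 allows arbitrary masses and shapes, and shows that the bifurcation is transcritical exactly when the derivative of the curvature across the circle is non-zero. It also gives the exchange of stability under all perturbations.

Our second result, Theorem 4.2, follows the polygons on $\mathbb S^2$ from the Equator to the poles. For even $n\geq4$ they are always linearly unstable. For odd $n\ge5$ they are linearly unstable at all heights $|z|\ge\sqrt2\tan(\pi/2n)$. For large odd $n$ we classify spectral stability completely, and we decide Lyapunov stability outside a strip of relative width $O(n^{-2})$.

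Section 2 sets up the problem and expands the distance near a geodesic circle. Section 3 contains the bifurcation theorem, and Section 4 treats the sphere.

## 2 Motion near a geodesic circle

### 2.1 Relative equilibria and stability

Write the metric as $d\sigma^2+f(\sigma)^2d\varphi^2$, where $\sigma$ is arclength along the meridians. The masses are $m_i>0$, and the potential is
$$V=\sum_{i<j}G_{ij}(d(q_i,q_j)),$$
with $G_{ij}$ smooth and $d$ the geodesic distance.

The RE of angular momentum $\mu$ are the critical points of the amended potential
$$V_\mu=V+\frac{\mu^2}{2\mathbb I},\qquad \mathbb I=\sum m_if(\sigma_i)^2 .$$
After reduction by the rotations about the axis, the Hamiltonian is a positive definite kinetic term plus $V_\mu$ (see [Ma]).

An RE is *stable* if it is Lyapunov stable in this reduced system, which has $2n-1$ degrees of freedom. It is *linearly unstable* if its linearization has an eigenvalue with positive real part, and *spectrally stable* otherwise.

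We use two standard facts, with Hessians taken modulo rotations. If $D^2V_\mu$ is positive definite, the RE is stable. If $D^2V_\mu$ is non-degenerate of odd index, the RE is linearly unstable, because the reduced linearization then has negative determinant.

### 2.2 The geodesic distance

Let $\Gamma=\{\sigma=0\}$ be a geodesic circle, so $f'(0)=0$. Put $F=f/f(0)$ and $x=f(0)\varphi$. Let $K,K',K''$ be the Gaussian curvature $-F''/F$ and its $\sigma$-derivatives on $\Gamma$. Then
$$F=1-\tfrac K2\sigma^2-\tfrac{K'}6\sigma^3+\tfrac{K^2-K''}{24}\sigma^4+O(\sigma^5).\tag{1}$$
Let $\operatorname{sn}$ solve $J''+KJ=0$ with $J(0)=0$, $J'(0)=1$, and let $\operatorname{cs}=\operatorname{sn}'$.

Call an arc of $\Gamma$ *regular* if it is the unique shortest path between its ends and carries no conjugate points. If its length is $\ell$, then $\operatorname{sn}>0$ on $(0,\ell]$.

**Lemma 2.1.** *Let $[0,\ell]$ be a regular arc, and let*
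$$J(x)=\frac{\sigma_1\operatorname{sn}(\ell-x)+\sigma_2\operatorname{sn}x}{\operatorname{sn}\ell}.$$
*The distance from $(\sigma_1,0)$ to $(\sigma_2,\ell)$ is*
$$d=\ell+\tfrac12\big[JJ'\big]_0^\ell-\tfrac{K'}6\int_0^\ell J^3\,dx+O(|\sigma|^4).$$

*Proof.* The shortest path is a graph $\sigma=J+R$, where $R$ vanishes at the ends and is $O(|\sigma|^2)$ in $C^1$. By (1), the length integrand is
$$\sqrt{\sigma'^2+F^2}=1+\tfrac12(\sigma'^2-K\sigma^2)-\tfrac{K'}6\sigma^3+\text{terms of order }\ge4.$$
Integration by parts gives $\int(J'R'-KJR)=0$ and $\int(J'^2-KJ^2)=[JJ']_0^\ell$. All other terms involving $R$ have order at least four. $\square$

## 3 Bifurcations from a geodesic circle and curvature

### 3.1 Arbitrary masses

Let $q^0\in\Gamma^n$ be a critical point of $V|_{\Gamma^n}$, with Hessian $\mathcal T$ modulo rotations. Assume:

- **(H1)** any two bodies are joined by a regular arc, of length $\ell_{ij}$;
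- **(H2)** the interaction is attractive: $g_{ij}:=G_{ij}'(\ell_{ij})>0$;
- **(H3)** $K\ne0$, and $\mathcal T$ is non-degenerate.

We use the parameter $\lambda=\mu^2/(f(0)\sum m_i)^2$, which is the squared speed of rotation along $\Gamma$. Put $M=\operatorname{diag}(m_i)$. By Lemma 2.1,
$$V_\mu=\text{const}+V|_{\Gamma^n}(x)+\tfrac12\sigma^T(Q(x)+\lambda KM)\sigma+\tfrac{K'}6\Big(\lambda\sum m_i\sigma_i^3-\sum_{i<j}G_{ij}'\!\int\! J_{ij}^3\Big)+O(|\sigma|^4).\tag{2}$$
Here $J_{ij}$ is the Jacobi field with end values $\sigma_i,\sigma_j$, and $\sigma^TQ\sigma=\sum_{i<j} G'_{ij}[J_{ij}J_{ij}']$. In particular $q^0$ is an RE for every $\lambda\geq 0$. We call these RE *geodesic*.

At $q^0$ the off-diagonal entries of $Q$ are $-g_{ij}/\operatorname{sn}\ell_{ij}<0$. By the Perron–Frobenius theorem, the lowest eigenvalue of $Q$ relative to $M$ is simple and has an eigenvector $\xi$ with positive entries. Normalize it by $\xi^TM\xi=1$.

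From now on $J_{ij}$ has end values $\xi_i,\xi_j$, so that $J_{ij}>0$. Define
$$\lambda_0=\frac{\sum_{i<j}g_{ij}\int J_{ij}}{\sum m_i\xi_i}>0 .$$

**Theorem 3.1.** *Assume (H1)–(H3).*

**(a)** *The geodesic RE is stable if $\mathcal T>0$ and $K(\lambda-\lambda_0)>0$. It is linearly unstable if $K(\lambda-\lambda_0)<0$ or if $\mathcal T$ has a negative eigenvalue.*

**(b)** *Near $(q^0,\lambda_0)$, and modulo rotations, the RE consist of the geodesic ones and one smooth curve $(q(t),\lambda(t))$. On this curve $\sigma(t)=t\xi+O(t^2)$, $\lambda(0)=\lambda_0$, and*
$$\lambda'(0)=\frac{K'}{K^2}\sum_{i<j}g_{ij}\int_0^{\ell_{ij}}J_{ij}\,(J'_{ij})^2\,dx .\tag{3}$$
*The sum is strictly positive. Hence the bifurcation is transcritical, meaning $\lambda'(0)\ne0$, if and only if $K'\neq0$.*

**(c)** *Suppose $\mathcal T>0$ and $t\neq0$ is small. Then $q(t)$ is stable if $Kt\lambda'(t)<0$, and linearly unstable if $Kt\lambda'(t)>0$.*

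*Proof.* For any vector $\zeta$ we have $\zeta^TQ\xi=\sum g_{ij}[\zeta J_{ij}']$, where $\zeta$ takes the values $\zeta_i,\zeta_j$ at the ends of the arc. Taking all $\zeta_i=1$ and using $J''=-KJ$ shows that the eigenvalue of $\xi$ is $-K\lambda_0$. Taking $\zeta_i=\xi_i^2$ then gives
$$-K\lambda_0\sum m_i\xi_i^3=\sum g_{ij}[J_{ij}^2J_{ij}']=\sum g_{ij}\int\big(2J_{ij}(J'_{ij})^2-KJ_{ij}^3\big).\tag{4}$$

(a) By (2), $D^2V_\mu=\mathcal T\oplus(Q+\lambda KM)$. The lowest eigenvalue of the second block relative to $M$ is $K(\lambda-\lambda_0)$. This proves the stability claim.

Since $F'(0)=0$, the linearized equations in the rotating frame have no Coriolis term:
$$M\,\delta\ddot x=-\mathcal T\,\delta x,\qquad M\ddot\sigma=-(Q+\lambda KM)\sigma .$$
A negative eigenvalue of either block therefore gives exponential growth.

(b) We apply the usual reduction at a simple eigenvalue [CR]. Let $w$ collect $\delta x$ modulo rotations and the part of $\sigma$ that is $M$-orthogonal to $\xi$. Near $\lambda_0$ the $w$-block of the Hessian is invertible, and it is not coupled to $\xi$. Hence $\partial_wV_\mu=0$ has a unique small solution $w(t,\lambda)=O(t^2)$.

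The RE are the critical points in $t$ of
$$\Phi(t,\lambda)=V_\mu(q^0+t\xi+w)=\Phi(0,\lambda)+\tfrac12K(\lambda-\lambda_0)t^2+b_3(\lambda)t^3+O(t^4).$$
By (2) and (4),
$$b_3(\lambda_0)=\frac{K'}6\Big(\lambda_0\sum m_i\xi_i^3-\sum g_{ij}\!\int\! J_{ij}^3\Big)=-\frac{K'}{3K}\sum g_{ij}\!\int\! J_{ij}(J'_{ij})^2 .$$
The implicit function theorem, applied to $\Psi=\Phi_t/t$, gives the curve and $\lambda'(0)=-3b_3(\lambda_0)/K$. This is (3). Each integral is positive, because $J_{ij}>0$ and $J_{ij}''=-KJ_{ij}\neq0$.

(c) The $w$-block is positive definite. On the curve,
$$\Phi_{tt}=t\Psi_t=-t\lambda'(t)\Psi_\lambda,$$
and $\Psi_\lambda$ is close to $K$. So $D^2V_\mu$ is non-degenerate, of index $0$ in the first case and $1$ in the second. $\square$

### 3.2 Equal masses

Let $n$ be odd, $m_i=1$ and $G_{ij}=G$. The regular $n$-gon on $\Gamma$ is critical for $V|_{\Gamma^n}$ by symmetry. For $1\le k<n$, let $\ell_k$ be the distance between vertices $k$ steps apart, and set
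$$J_k(x)=\frac{\operatorname{cs}(x-\ell_k/2)}{\operatorname{cs}(\ell_k/2)},\qquad T_k=\int_0^{\ell_k}J_k=\frac{2\operatorname{sn}(\ell_k/2)}{\operatorname{cs}(\ell_k/2)}.$$

**Corollary 3.2.** *Assume (H1)–(H3). Then $\lambda_0=\frac12\sum_kG'(\ell_k)T_k$, and the bifurcating RE are regular polygons on parallels. If $K'\ne0$, the bifurcation is transcritical. If $K'=0$, it is a non-degenerate pitchfork exactly when*
$$b_4=\frac{K^2}{16}\sum_k\Big[G'(\ell_k)\Big(3T_k+\frac K4T_k^3\Big)+G''(\ell_k)T_k^2\Big]+\frac{K''}{48}\sum_kG'(\ell_k)\int_0^{\ell_k}(J_k-J_k^4)$$
*is non-zero. In that case, if $\mathcal T>0$, the new polygons are stable for $b_4>0$ and linearly unstable for $b_4<0$.*

*Proof.* The vector $\xi$ is constant, and by uniqueness $w(t,\lambda)$ respects the cyclic symmetry. Hence
$$\Phi/n=\frac{\lambda}{2F(\sigma)^2}+\frac12\sum_k G(d_k(\sigma)),$$
where $d_k(\sigma)$ are the mutual distances in the polygon on the parallel $\sigma$. It remains to show that, for $K'=0$ and $\lambda=\lambda_0$, the coefficient of $\sigma^4$ is $b_4$.

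For constant curvature we have $\operatorname{sn}(d_k/2)=F\operatorname{sn}(\ell_k/2)$. So at $F=1$,
$$\partial_Fd_k=T_k,\qquad \partial_F^2d_k=KT_k^3/4 .$$
The first $F$-derivative of $\Phi/n$ vanishes there. The second equals $3\lambda_0+\frac12\sum(G''T_k^2+KG'T_k^3/4)$. Since $(F-1)^2/2=K^2\sigma^4/8+\cdots$, we obtain the first part of $b_4$.

By (1), a non-zero $K''$ changes $F$ by $-K''\sigma^4/24$. To this order it changes $d_k$ by $-\frac{K''}{24}\sigma^4\int J_k^4$, and it changes $\lambda_0/(2F^2)$ by $\lambda_0K''\sigma^4/24$. This gives the second part.

Finally $\lambda=\lambda_0-4b_4\sigma^2/K+\cdots$ on the branch, and Theorem 3.1(c) applies. $\square$

**Example 3.3.** For a profile $f(z)$ given in terms of height, with a critical point $z_0$, we have $K=-f''(z_0)/f(z_0)$ and $K'=-f'''(z_0)/f(z_0)$. Take $f(z)=1+z^2+z^3$ on $|z|<1/2$, $G(d)=d^2/2$, and $n$ odd.

Condition (H1) holds because $f$ has a strict global minimum at $0$ and $K<0$. Also $\mathcal T>0$, because $G''>0$. The pitchfork criterion of [St] is satisfied here. Nevertheless $K'\neq0$, so the bifurcation is transcritical.

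## 4 Gravitational polygons on $\mathbb S^2$

### 4.1 The pitchfork and the stability theorem

Take unit masses on the unit sphere and $G(d)=-\cot d$. Place the regular $n$-gon at height $z\in(0,1)$, and put $u=z^2$ and $r^2=1-u$. Negative heights are symmetric.

For $k=1,\dots,n-1$ we use the following notation, omitting the index $k$:
$$\alpha=\tfrac{2\pi k}n,\quad s=\sin\tfrac\alpha2,\quad y=s^2,\quad X=1-y,\quad\gamma=\cos\alpha=2X-1,$$
$$D=1-r^2y=u+(1-u)X,\qquad v=\frac XD\in[X,1),\qquad h=\frac3D-6,\qquad w=\frac1{sD^{3/2}} .$$
Let $\Omega=\sum w$, and write $\langle g\rangle=\Omega^{-1}\sum wg$.

The mutual distances satisfy $\cos d=2D-1$ and $\sin^2d=4r^2yD$. Balancing forces along the meridian shows that the polygon is an RE exactly when
$$\omega^2=\sum\frac{2y}{\sin^3d}=\frac{\Omega}{4r^3}.$$

**Proposition 4.1 (Stoica's conjecture).** *For every odd $n\geq3$, the equatorial polygon undergoes a non-degenerate pitchfork bifurcation at some value $c_0>0$ of the angular momentum $c$ per body. There are exactly two non-equatorial regular polygonal RE for $0<|c|<c_0$, and none for $|c|\ge c_0$. Near the Equator they are stable.*

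*Proof.* We have
$$c^2=r^4\omega^2=\frac r4\sum s^{-1}(1-r^2s^2)^{-3/2}.$$
For odd $n$ every $s<1$. So this function is smooth on $0\le r\le1$, vanishes at $0$, and has positive derivative. Since $r=\sqrt{1-z^2}$, the first two claims follow.

Yu and Zhu [YZ] proved that $\mathcal T>0$ for the equatorial regular polygon with $n$ odd. Theorem 3.1(c) then gives the last claim. $\square$

Let $Z_3=\frac78\zeta(3)$ and $Z_5=\frac{31}{32}\zeta(5)$, and put
$$\eta_*=\frac{8\log2}{9Z_3^2-6Z_5\log2},\qquad\kappa_*=\frac{\pi^2}4\sqrt{\eta_*}\approx2.417 .$$

**Theorem 4.2.**

**(a)** *If $n\ge4$ is even, the polygon is linearly unstable for every $z\in(0,1)$.*

**(b)** *If $n\ge5$ is odd, it is linearly unstable for $z\ge\sqrt2\tan(\pi/2n)$.*

**(c)** *For all sufficiently large odd $n$ there are heights $z_n<z_n^*$ with*
$$z_n\sim\kappa_*\frac{\sqrt{\log n}}{n^2},\qquad \frac{z_n^*}{z_n}=1+O(n^{-2}),$$
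*such that the polygon is stable for $0<z<z_n$, spectrally stable for $z_n\le z\le z_n^*$, and linearly unstable for $z_n^*<z<1$.*

The rest of the paper proves this theorem.

### 4.2 The linearized equations

We use the Fourier decomposition that is classical for planar rings (see [Mo]). For $l\in\mathbb Z_n$ put $\psi=l\alpha/2$ and
$$A_l=\Big\langle(1-2uy)\frac{\sin^2\psi}y+uh\cos^2\psi\Big\rangle,\qquad C_l=\Big\langle(3v-4X-1)\frac{\sin^2\psi}y\Big\rangle,$$
$$B_l=z\big\langle(2+h)\cot\tfrac\alpha2\,\sin\psi\cos\psi\big\rangle .$$

**Lemma 4.3.** *The polygon is spectrally stable if and only if, for every $l$, all roots of*
$$q_l(\nu)=(A_l-\nu^2)(C_l-\nu^2)-(B_l+2z\nu)^2$$
*are real. The roots of $q_0$ are always real. Call a mode $l\ne0$ positive if $A_l>0$ and $A_lC_l>B_l^2$. A positive mode has only real roots, and the polygon is stable if all modes $l\neq0$ are positive.*

*Proof.* Perturb the colatitude of body $j$ by $a_j$ and its longitude by $b_j/r$. For the pair $(i,j=i+k)$, put $\chi=\cos d$. Then
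$$\delta\chi=-2rs\big[zs(a_i+a_j)+\cos\tfrac\alpha2\,(b_j-b_i)\big],$$
$$\delta^2\chi=-\chi(a_i^2+a_j^2)+2(r^2+u\gamma)a_ia_j-2z\sin\alpha\,(a_i+a_j)(b_j-b_i)-\gamma(b_j-b_i)^2 .$$
This pair contributes
$$-\frac{\delta^2\chi}{\sin^3d}-\frac{3\chi(\delta\chi)^2}{\sin^5d}$$
to the Hessian of $V-\omega^2\mathbb I/2$. The centrifugal term contributes $\omega^2(r^2-u)\sum a_j^2$.

Substitute $(a_j,b_j)=(a,-\mathrm ib)e^{2\pi\mathrm ilj/n}$. Up to a common phase, $a_i+a_j=2a\cos\psi$ and $b_j-b_i=2b\sin\psi$. We also have $2y/\sin^3d=\omega^2w/\Omega$ and $h=-3\chi/D$. With these, the Hessian becomes $n\omega^2$ times the Hermitian form with matrix $\begin{pmatrix}A_l&B_l\\B_l&C_l\end{pmatrix}$.

The quadratic Lagrangian in the rotating frame also contains the Coriolis term $2\omega z\sum a_j\dot b_j$. Solutions proportional to $e^{-\mathrm i\omega\nu t}$ therefore exist exactly when $q_l(\nu)=0$. For a positive mode, pairing the equations with $(\bar a,\bar b)$ gives a real quadratic equation for $\nu$ with positive discriminant.

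For $l=0$ we have $q_0=\nu^2(\nu^2-A_0-4u)$, and $A_0+4u=u\langle3/D-2\rangle>0$.

Finally, $D^2V_\mu$ is the Hessian above plus $\omega^2(\delta\mathbb I)^2/\mathbb I$. The added term only replaces $A_0$ by $A_0+4u$. So $D^2V_\mu$ is positive definite modulo rotations when all modes $l\neq 0$ are positive. $\square$

**Lemma 4.4.** *The polynomial $q_l$ has a non-real root in each of the following cases, where the index $l$ is omitted:*

1. $C<0$ *and* $5A-C>4u$;
2. $C\ge0$, $A>u$ *and* $|B|>\sqrt C(\sqrt A+2z)$.

*Proof.* Suppose all roots are real. Their sum is $0$, and the sum of their squares is $2(A+C+4u)$. In case 1, $A\le0$ would make the latter negative. So $A>0$ in both cases.

In both cases $q(0)<0$, and $q(\nu)<0$ whenever $\nu^2<m:=\max(A,C)$. In case 2 with $\nu^2\le\min(A,C)$, this follows from $|B+2z\nu|>\sqrt{AC}$. In the remaining situations, $(A-\nu^2)(C-\nu^2)<0$.

Thus all roots have modulus at least $\sqrt m$, and their product is negative. Three roots have the same sign, so the fourth has modulus at least $3\sqrt m$. It follows that $A+C+4u\ge6m$. This contradicts the hypothesis in either case. $\square$

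### 4.3 Instability away from the Equator

We prove parts (a) and (b), using a different mode in each of three ranges of $u$. Throughout, $n\ge4$.

**The range $u\ge3/5$, with $l=1$.** Put $P=\langle3v-4X\rangle$ and $e=2u-1$. Then $A_1=uP-e$, $B_1=zP$ and $C_1=P-1$. Hence $q_1=(\nu+1)g(\nu)$, where
$$g(\nu)=(\nu-1)(\nu^2-e)-P\big((1+u)\nu+3u-1\big).$$

We claim that $-P>0.05$. We have
$$4X-3v\ge\frac{X(8X-3)}{3+2X}\ge-0.09 .$$
The middle expression is increasing for $X\ge\frac12$, and equals $\frac18$ at $X=\frac12$.

Consider the terms $w(4X-3v-0.05)$. Those with $X\ge\frac12$ are positive. At most $(n+1)/2$ terms have $X<\frac12$, and each of them is at least $-0.14\sqrt2\,(5/3)^{3/2}>-0.43$.

- For $n\ge6$, the terms $k=1,n-1$ have $X\ge\frac34$ and $w\ge n/\pi$. Their sum is at least $0.9n/\pi>0.215(n+1)$.
- For $n=5$, the terms $k=1,4$ each exceed $0.47$, and only two terms remain.
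- For $n=4$, the terms $k=1,3$ each exceed $0.1$, and the remaining term exceeds $-0.11$.

This proves the claim.

The identity $(3u-1)^2-e(1+u)^2=2(1-u)^3$ gives $3u-1\ge(1+u)\sqrt e$. So for $\nu\ge0$,
$$g(\nu)\ge(\nu+\sqrt e)\Big[0.05(1+u)-\tfrac14(1-\sqrt e)^2\Big]>0 .$$
The bracket is positive because $0.05(1+u)\geq0.08$ and $e\ge\frac15$. The roots of $g$ sum to $1$ and none lies in $[0,\infty)$, so they are not all real.

**The range $1/5\le u\le3/5$, with $l=\lfloor n/2\rfloor$.** Here $3v\le15X/(1+4X)<1+4X$, so $C_l<0$. Moreover $5A_l-C_l-4u=\langle R\rangle$, where
$$R=R_1\sin^2\psi+R_0\cos^2\psi,\qquad R_1=\frac{6+4X-3v}y-14u,\qquad R_0=u\Big(\frac{15}D-34\Big).$$

The function $(15/D-34)D^{-3/2}$ has its minimum at $D=25/34$, where it exceeds $-21.6$. Also $R_1>5-14u$ and $D\ge u$. Hence $R_0D^{-3/2}$ and $R_1D^{-3/2}$ both exceed $-13$, and
$$wR>-13/s\quad\text{for every }k.$$
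For $k=1,n-1$ we have $R_0\ge-11.4$. For these $k$, $\sin^2\psi=1$ if $n$ is even, and $\sin^2\psi=\cos^2(\pi/2n)$ if $n$ is odd.

Let $n\ge6$. For $k=1,n-1$ we have $\sin^2\psi\ge0.95$ and $R_1\ge6n^2/\pi^2-8.4$. All other $k$ have $s\ge\sqrt3\sin(\pi/n)$. Therefore
$$\sin\tfrac\pi n\sum wR\ge1.9\Big(\frac{6n^2}{\pi^2}-8.4\Big)-1.14-\frac{13(n-3)}{\sqrt3}>0 .$$

Let $n=4$ or $5$. For $k=1$ we have $\partial_uR_1=3X/D^2-14<0$, and $w$ also decreases with $u$. So both may be bounded below by their values at $u=3/5$.

- For $n=5$ this gives $R_1>9.9$, $R>7.8$ and $w>2.1$. Thus $wR>16>13/\sin(2\pi/5)$.
- For $n=4$ it gives $R\ge3.85$ and $w>1.97$. Thus $2wR>15>13$.

In every case $\langle R\rangle>0$, and Lemma 4.4(1) applies.

**The range $u\le1/5$, with $l=2$.** Put $\Theta=v^{3/2}(3v-4X-1)$. Then
$$A_2=\langle4X(1-2uy)+u\gamma^2h\rangle,\qquad B_2=2z\langle\gamma(3v-4X)\rangle,\qquad\Omega C_2=8\sum_{X\ne0}\frac{\Theta}{|\sin\alpha|}.\tag{5}$$

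First, $A_2>u$, because the inequality holds term by term:

- If $X\ge\frac13$, use $4X(1-2uy)>\frac45\ge4u$ and $h\ge-3$.
- If $\frac1{12}\le X<\frac13$, then $h>0$ and $4X(1-2uy)>\frac15$.
- If $X<\frac1{12}$, then $h>\frac{21}4$ and $\gamma^2>\frac{25}{36}$, so $\gamma^2h>1$.

Next, $X\le v<1$ and strict convexity give
$$-2\gamma-\Theta\ \ge\ v^{5/2}+v^{3/2}-4v+2\ >\ 0 .\tag{6}$$

For even $n$, (6) yields
$$\Omega C_2<-16\sum_{k\ne n/2}\frac{\cos\alpha}{|\sin\alpha|}=0 ,$$
where the sum vanishes by the symmetry $\alpha\mapsto\pi-\alpha$. Lemma 4.4(1) completes the proof of (a).

For odd $n=2N+1$, put $\beta_m=\pi m/n$. Then
$$-16\sum_k\frac{\cos\alpha}{|\sin\alpha|}=32\sum_{m=1}^N(-1)^{m+1}\cot\beta_m .$$
The term $m=1$ comes from the two values of $k$ with $X=\sin^2(\pi/2n)$. If $u\ge2\tan^2(\pi/2n)$, these have $v\le\frac13$, and hence $\Theta<0$. Applying (6) to the other terms gives
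$$\Omega C_2<32\sum_{m=2}^N(-1)^{m+1}\cot\beta_m<0 .$$
Lemma 4.4(1) completes the proof of (b). $\square$

### 4.4 The stable band

Let $n=2N+1\to\infty$. Put $U_j(\beta)=\sin j\beta/\sin\beta$ and
$$E_j=\sum_{m=1}^N(-1)^{m+1}U_j(\beta_m)^2\cot\beta_m .$$
Below, $c$ denotes positive absolute constants. The next lemma makes the positivity result of [YZ] quantitative. Like their proof, it takes differences in the mode number.

**Lemma 4.5.** *For fixed $j$, $E_j\sim j^2(n/\pi)\log2$. For large $n$, $E_j\ge cj^2n$ for all $1\le j\le N$.*

*Proof.* Let $\tau_i=\sum_m(-1)^{m+1}\cot\beta_m\cos2i\beta_m$. The alternating series estimate gives $\tau_0\sim(n/\pi)\log2$.

Telescoping gives $\sum_m(-1)^{m+1}\sin2i\beta_m=\frac12\tan(\pi i/n)$. Hence
$$\tau_{i-1}-\tau_i=\tfrac12\Big(\tan\frac{\pi i}n+\tan\frac{\pi(i-1)}n\Big)>0\qquad(1\le i\le N).$$
Fejér's identity gives $E_j=\sum_{p=0}^{j-1}\sum_{|i|\le p}\tau_{|i|}$. This proves the first claim. It also shows that $E_j/j^2$ decreases with $j$, since it is a weighted mean of the decreasing averages $(2p+1)^{-1}\sum_{|i|\le p}\tau_{|i|}$.

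Finally, $U_N(\beta_m)^{-2}$ equals $4\sin^2(\beta_m/2)$ for odd $m$, and $4\cos^2(\beta_m/2)$ for even $m$. So the first term of $E_N$ is asymptotic to $(n/\pi)^3$, while the negative terms total $O(n\log n)$. Thus $E_j/j^2\ge E_N/N^2\ge cn$. $\square$

*Proof of Theorem 4.2(c).* Put
$$\varepsilon=\frac\pi{2n},\qquad L=\log n,\qquad Y=\frac z\varepsilon,\qquad\eta=\frac u{\varepsilon^4L}.$$
By (b) we may assume $Y\le3/2$. A hat denotes multiplication by $\Omega$.

**Step 1: asymptotics of mode 2.** The values of $X$ are $\sin^2p\varepsilon$ for $p=1,3,\dots,n-2$, each taken twice. For fixed $p$, we have $D/\varepsilon^2=\rho^2+o(1)$, where $\rho^2=p^2+Y^2$. Summing over odd $p\geq1$, define
$$S=\sum\frac1{\rho^{5}},\qquad T=\sum\frac{p^2}{\rho^{5}},\qquad\Lambda=\sum\Big(\frac{3p^4}{\rho^5}-\frac{p^2}{\rho^3}-\frac2{p+1}\Big).$$
At $Y=0$ these equal $Z_5$, $Z_3$ and $2\log2$.

The terms with $X\ge\frac12$ have total weight $\sum w=O(nL)$. For the others, $w=O((p\varepsilon)^{-3})$ and $h=O((p\varepsilon)^{-2})$. Dominated convergence gives, uniformly in $Y$,
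$$\Omega=O(\varepsilon^{-3}),\qquad\sum w\gamma^2h=6\varepsilon^{-5}(S+o(1)),\qquad\sum w\gamma(3v-4X)=-6\varepsilon^{-3}(T+o(1)).$$

We also have $1-v\le uy/X$ and $\sum1/|\sin\alpha|\sim L/\varepsilon$. Therefore
$$\sum4wX(1-2uy)=8\sum\frac{v^{3/2}(1-2uy)}{|\sin\alpha|}\sim\frac{8L}\varepsilon .$$

Lastly,
$$\hat C_2=32E_1+8\sum\frac{\Theta+2\gamma}{|\sin\alpha|}.$$
Since $\Theta+2\gamma=O(1-v)$, the $p$-th term of this sum is $O(Y^2\varepsilon^{-1}p^{-3})$. Dominated convergence applies again. With (5) we obtain
$$\hat A_2=\frac L\varepsilon\big(8+6\eta S+o(1+\eta)\big),\qquad\hat B_2^2=\frac{144\,\eta L}{\varepsilon^2}\big(T^2+o(1)\big),\qquad\hat C_2=\frac8\varepsilon\big(\Lambda+o(1)\big).\tag{7}$$
Since $\hat A_2\ge u\sum w\gamma^2h$, we also have $z/\sqrt{A_2}=O(\varepsilon)$.

If $\eta$ stays bounded, then $Y\to0$, and
$$\frac{B_2^2}{A_2C_2}=\kappa(\eta)+o(1),\qquad\kappa(\eta):=\frac{9Z_3^2\,\eta}{2\log2\,(4+3Z_5\eta)}.$$
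The function $\kappa$ has positive derivative, satisfies $\kappa(\eta_*)=1$, and is less than $3$.

**Step 2: instability for $\eta\ge2\eta_*$.** We first show that $\Lambda<3T^2/S$ for every $Y$. Since $3T^2/S\ge6T-3S$,
$$\Lambda-\frac{3T^2}S\le\sum\Big(\frac{3(p^2-1)^2}{\rho^5}-\frac{p^2}{\rho^3}-\frac2{p+1}\Big)<-1+\sum_{p\ge3}\Big(\frac2p-\frac2{p+1}\Big)=2\log2-2<0 .$$
Here we used $3p^4/\rho^5-p^2/\rho^3\le2/p$.

Take any sequence $n\to\infty$ along which $Y$ converges and $\eta$ converges in $[2\eta_*,\infty]$. By (7),
$$\frac\varepsilon8\Big(\frac{\hat B_2^2}{\hat A_2}-\hat C_2\Big)\longrightarrow\lim\Big(\frac{9\eta T^2}{4+3\eta S}-\Lambda\Big).$$
If $\eta\to\infty$, this limit is positive by the inequality just proved. If $\eta$ has a finite limit, it is positive because $\kappa(\eta)>1$.

Recall that $A_2>u$ and $z/\sqrt{A_2}\to0$. So one of the two cases of Lemma 4.4 eventually holds. By compactness, the polygon is linearly unstable throughout this range for all large $n$.

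**Step 3: the other modes are positive for $\eta\le2\eta_*$.** Every $l\ne0$ equals $\pm2j$ modulo $n$ for some $1\le j\le N$, and the sign does not affect positivity. With $U=U_j(\alpha)$,
$$\hat A_{2j}=8\sum\frac{v^{3/2}(1-2uy)U^2}{|\sin\alpha|}+u\sum wh\cos^2\psi,$$
$$\hat B_{2j}=2z\sum w(3v-4X)U\cos\psi,\qquad \hat C_{2j}=8\sum\frac{U^2\Theta}{|\sin\alpha|}=32E_j+O(j^2Y^2n).$$
Here $Y\to0$, and $v\to1$ uniformly. Since $h<0$ only where $D>\frac12$, the negative part of $u\sum wh\cos^2\psi$ is $o(1)$.

Let $m_0=\lfloor n/2j\rfloor$. For $m\le m_0$ we have $U_j(\beta_m)\ge2j/\pi$. The harmonic numbers satisfy $jH_{m_0}\ge H_{jm_0}\ge\log(n/4)$. Hence
$$\hat A_{2j}\ge cj^2nH_{m_0}\ge cjnL.$$
Lemma 4.5 gives $\hat C_{2j}\ge cj^2n$. Also $\hat B_{2j}^2=O(j^2u\Omega^2)=O(j^2n^2L)$. Therefore
$$\frac{B_{2j}^2}{A_{2j}C_{2j}}=O(1/j)$$
uniformly. So all modes with $j\ge j_0$ are positive, for some absolute constant $j_0$.

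For each fixed $j$, the function $(j^2-U^2)/|\sin\alpha|$ is bounded, and $U\cos\psi\to-j$ as $\alpha\to\pi$. The computation of Step 1, together with Lemma 4.5, gives
$$\hat A_{2j}\sim\frac L\varepsilon(8j^2+6\eta Z_5),\qquad\hat B_{2j}^2\sim\frac{144j^2\eta LZ_3^2}{\varepsilon^2},\qquad\hat C_{2j}\sim\frac{16j^2\log2}\varepsilon .$$
So $B_{2j}^2/(A_{2j}C_{2j})=\kappa(\eta/j^2)+o(1)$. For $2\le j<j_0$ this is at most $\kappa(\eta_*/2)+o(1)<1$. Thus all modes other than $0,\pm2$ are positive. By Step 1, the modes $\pm2$ are also positive when $\eta\le\eta_*/2$.

**Step 4: the transition.** Let $\eta\in[\eta_*/2,2\eta_*]$, and drop the index $2$. Define
$$\mathcal R_n(x,\eta)=\frac{q(x\sqrt C)}{AC}=(1-x^2)\Big(1-\frac CAx^2\Big)-\Big(\frac B{\sqrt{AC}}+\frac{2zx}{\sqrt A}\Big)^2 .$$

The estimates of Step 1 remain valid for complex $\eta$ near this interval, because $D=X(1+O(|Y|^2p^{-2}))$ there. We have $C/A=O(1/L)$ and $z/\sqrt A=O(\varepsilon)$. By Cauchy's estimates,
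$$\mathcal R_n\to1-x^2-\kappa(\eta)$$
together with all derivatives, uniformly for $|x|\le2$.

For large $n$ and real $x\in[-2,2]$, we therefore have $\partial_x^2\mathcal R_n\le-1$, $\partial_\eta\mathcal R_n\le-c$, and $\mathcal R_n(\pm2,\eta)<0$. It follows that the quartic has a real root in each of $x>2$ and $x<-2$. By Rouché's theorem, its other two roots lie in the disc $|x|<2$. They are real exactly when
$$\mathcal M_n(\eta):=\max_{-2\le x\le2}\mathcal R_n(x,\eta)\ge0 .$$
On the other hand, mode $2$ is positive exactly when $\mathcal R_n(0,\eta)>0$.

Both $\mathcal R_n(0,\eta)$ and $\mathcal M_n(\eta)$ decrease at rate at least $c$, and both converge to $1-\kappa(\eta)$. They therefore have unique zeros $\eta_n$ and $\eta_n^*$, which tend to $\eta_*$.

The derivative $\partial_x\mathcal R_n(0,\eta)=-4Bz/(A\sqrt C)$ is non-zero and is $O(\varepsilon)$. By concavity, $0<\mathcal M_n(\eta)-\mathcal R_n(0,\eta)=O(\varepsilon^2)$. Hence
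$$0<\eta_n^*-\eta_n=O(\varepsilon^2).$$

Set $z_n=\varepsilon^2\sqrt{\eta_nL}$ and $z_n^*=\varepsilon^2\sqrt{\eta_n^*L}$. Since $q_{-2}(\nu)=q_2(-\nu)$, Lemma 4.3 and Steps 2–4 give the theorem. $\square$

**Remark 4.6.** We have not decided Lyapunov stability on $[z_n,z_n^*]$, where the energy test fails. We also have not made explicit how large $n$ must be in part (c). For the remaining odd $n\geq5$, Proposition 4.1 and part (b) show that a stable band exists and bound its width.

## References

[CR] M. G. Crandall, P. H. Rabinowitz, Bifurcation, perturbation of simple eigenvalues, and linearized stability, *Arch. Rational Mech. Anal.* 52 (1973).

[DPS] F. Diacu, E. Pérez-Chavela, M. Santoprete, The $n$-body problem in spaces of constant curvature, arXiv:0807.1747.

[DSZ] F. Diacu, J. M. Sánchez-Cerritos, S. Zhu, Stability of fixed points and associated relative equilibria of the 3-body problem on $\mathbb S^1$ and $\mathbb S^2$, arXiv:1603.03339.

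[HPZ] A. Hernández-Garduño, E. Pérez-Chavela, S. Zhu, Stability of regular polygonal relative equilibria on $\mathbb S^2$, *J. Nonlinear Sci.* 32 (2022).

[Ma] J. E. Marsden, *Lectures on Mechanics*, Cambridge University Press, 1992.

[MS] R. Martínez, C. Simó, On the stability of the Lagrangian homographic solutions in a curved three-body problem on $\mathbb S^2$, *Discrete Contin. Dyn. Syst.* 33 (2013), 1157–1175.

[Mo] R. Moeckel, Linear stability analysis of some symmetrical classes of relative equilibria, in *Hamiltonian Dynamical Systems*, IMA Vol. Math. Appl. 63, Springer, 1995.

[St] C. Stoica, On the $n$-body problem on surfaces of revolution, arXiv:1705.01211.

[YZ] X. Yu, S. Zhu, Regular polygonal equilibrium configurations on $\mathbb S^1$ and stability of the associated relative equilibria, arXiv:1910.13364.
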